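\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\title[Long exact sequences of any length]
{Long exact sequences of any length coming from triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\St}{St}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Der}[1]{\mathbf{D}({#1})}
\newcommand{\Db}[1]{\mathbf{D}^b({#1})}
\newcommand{\modA}{\hbox{\rm mod-}\A}
\newcommand{\cub}[1]{\langle\!\langle {#1} \rangle\!\rangle}
\newcommand{\sh}[1]{\langle {#1} \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
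\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We show that an exact sequence in an abelian category, of any length, is
the homology sequence of a triangle in the derived category if and only if
it has a resolution of length two by split exact complexes. A single class
in $\Ext^3$ decides the question up to length seven, whereas in length
eight it is as hard as solving polynomial equations. For finite sequences
in the heart of an arbitrary t-structure, we give a criterion in terms of a
higher bracket.
\end{abstract}

\maketitle

% -----------------------------------------------------------------------------
\section{Introduction and preliminaries}

Let $\A$ be an abelian category. Every triangle in the derived category
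$\Der\A$, and in particular every short exact sequence of complexes, has a
long exact homology sequence. We are concerned with the converse.

\begin{question}
Which exact sequences
$$
A: \quad \cdots \longrightarrow A^{j-1} \longrightarrow A^j
\longrightarrow A^{j+1} \longrightarrow \cdots
$$
in $\A$, finite or infinite, are isomorphic to the homology sequence of a
triangle?
\end{question}

The answer is known for short sequences. Neeman~\cite{N} showed that a
sequence with five terms comes from a triangle exactly when its Yoneda
class in $\Ext^3$ is zero, and that all threefold extensions cut out of a
longer homology sequence are trivial. \v S\v tov\'\i\v cek~\cite{S} settled
the case of six terms, and with it a question of Deligne on the snake
lemma. His criterion is that a certain Toda bracket contains zero. The
problem for general length is stated in~\cite[\S1]{S}, and we know of no
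earlier solution for any length greater than six.

We solve it in all lengths. The sequence $A$ comes from a triangle if and
only if there is an exact sequence of complexes
$$
0 \to S_2 \longrightarrow S_1 \longrightarrow S_0 \longrightarrow A \to 0
$$
with $S_0,S_1,S_2$ split exact (Theorem~\ref{thm:derived}).

One might hope that, as for five terms, a single obstruction class is
enough. We determine how far this is true. There is a canonical class
$\theta(A)$ in an $\Ext^3$ group of the category of complexes, which
vanishes if and only if $A$ is a direct summand of a homology sequence. Up
to length seven, it vanishes if and only if $A$ is itself a homology
sequence (Theorem~\ref{thm:class}). The bound seven is sharp. In length
eight it can happen that $A \oplus A$ comes from a triangle and $A$ does
not, and every finite system of polynomial equations can be encoded in the
Question (Theorem~\ref{thm:poly}).

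\smallskip

Following~\cite{N}, the theorem of~\cite{S} is stated more generally for
the heart $\A$ of a t-structure $(\D^{\le0},\D^{\ge0})$ on a triangulated
category $\T$, under the assumption that the identity of $\A$ extends to an
exact functor $\Db\A \to \T$. We begin in this setting.
Theorem~\ref{thm:main} extends that result to all finite lengths and
removes the assumption. Infinite sequences are treated only for
$\T = \Der\A$.

We use~\cite[\S1.3]{BBD} for t-structures, and write $H^i: \T \to \A$ for
the homology functors. Exact sequences are regarded as cochain complexes.
One has \emph{length $n$} if it is zero outside $n$ consecutive degrees. We
call $A$ \emph{realizable} in $\T$ if it is isomorphic to the homology
sequence of a triangle $X \to Y \to Z \to X[1]$, with $H^i(X)$, $H^i(Y)$,
$H^i(Z)$ placed in degrees $3i$, $3i+1$, $3i+2$. Changing the signs of some
differentials does not change the isomorphism class of a complex. Since
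triangles can be rotated, realizability is therefore unaffected by shifting
the degrees.

We denote by $K^j$ the image of $A^j \to A^{j+1}$. For $p \le q$, the
\emph{truncation} $A^{[p,q]}$ is the exact complex
$$
0 \to K^p \longrightarrow A^{p+1} \longrightarrow \cdots \longrightarrow
A^q \longrightarrow K^q \to 0
$$
in degrees $p,\dots,q+1$.

\smallskip

Recall that a commutative square
\begin{equation} \label{eq:square}
\begin{CD}
V' @>{p'}>> C \\
@V{g'}VV @VVhV \\
W @>i>> V
\end{CD}
\end{equation}
in $\T$ is \emph{homotopy cartesian} if there is a triangle
$V' \to W \oplus C \to V \xrightarrow{\partial} V'[1]$ whose first two maps
have components $(g',p')$ and $(i,-h)$. Given $i$ and $h$, or given $g'$
and $p'$, such a square exists and is unique up to isomorphism. Choose
triangles
$$
\Delta: \ W \xrightarrow{i} V \xrightarrow{g} U \to W[1],
\qquad
\Delta': \ W' \xrightarrow{i'} V' \xrightarrow{g'} W \to W'[1].
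$$
Apply the octahedral axiom to $V' \to W \oplus C \to C$ and to
$V' \to W \oplus C \to W$; compare~\cite[\S1.4]{N2}. This gives morphisms
$\alpha$ and $\beta$ such that, up to the signs of the maps,
\begin{equation} \label{eq:triangles}
V' \xrightarrow{p'} C \xrightarrow{gh} U \xrightarrow{\beta} V'[1],
\qquad
W' \xrightarrow{p'i'} C \xrightarrow{h} V \xrightarrow{\alpha} W'[1]
\end{equation}
are triangles and the diagram
\begin{equation} \label{eq:ladder}
\begin{CD}
W @>i>> V @>g>> U @>>> W[1] \\
@| @V{\alpha}VV @V{\beta}VV @| \\
W @>>> W'[1] @>{i'[1]}>> V'[1] @>{g'[1]}>> W[1]
\end{CD}
\end{equation}
commutes. Both composites in the middle square are $\pm\partial$.

The bracket we need is modelled on the inductive description of higher Toda
brackets~\cite{CF}, except that its first obstruction is a composite of
three maps instead of two. It was suggested by the relation between
$3$-complexes and morphisms of complexes~\cite{IKM}.

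\begin{defn} \label{defn:cubic}
Let $C_m \xrightarrow{f_m} C_{m-1} \to \cdots \xrightarrow{f_1} C_0$ be
morphisms in $\T$. A \emph{defining system} for $(f_1,\dots,f_m)$ consists
of an isomorphism $p_0: V_0 \to C_0$, the morphism $g_0: V_0 \to U_0 = 0$,
and homotopy cartesian squares
$$
\begin{CD}
V_j @>{p_j}>> C_j \\
@V{g_j}VV @VV{h_j}V \\
U_j @>{i_j}>> V_{j-1}
\end{CD}
\qquad\qquad (1 \le j \le m)
$$
such that $p_{j-1}h_j = f_j$ and
$U_j \xrightarrow{i_j} V_{j-1} \xrightarrow{g_{j-1}} U_{j-1}$ is part of a
triangle. For $m \ge 2$, the \emph{cubic bracket} $\cub{f_1,\dots,f_m}$ is
the collection of the morphisms
$$
g_{m-2}\,h_{m-1}\,f_m: \ C_m \longrightarrow U_{m-2}
$$
obtained from all defining systems for $(f_1,\dots,f_{m-1})$. We write
$0 \in \cub{f_1,\dots,f_m}$ if one of them is zero.
\end{defn}

Up to isomorphism, the only choice made at step $j$ is the lift $h_j$ of
$f_j$. By~\eqref{eq:triangles}, the morphism $f_m$ lifts along $p_{m-1}$ if
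and only if $g_{m-2}h_{m-1}f_m = 0$. Hence $0 \in \cub{f_1,\dots,f_m}$ if
and only if $(f_1,\dots,f_m)$ has a defining system.

% -----------------------------------------------------------------------------
\section{The main result for t-structures}

\begin{thm} \label{thm:main}
Let $\A$ be the heart of a t-structure on a triangulated category $\T$, let
$m \ge 2$, and let
$$
A: \quad 0 \to A^0 \longrightarrow A^1 \longrightarrow \cdots
\longrightarrow A^{m+1} \to 0
$$
be exact in $\A$. Put $C_j = K^j[-j]$, and let $f_j: C_j \to C_{j-1}$ be
the shift of the morphism $K^j \to K^{j-1}[1]$ which classifies
$0 \to K^{j-1} \to A^j \to K^j \to 0$. The following are equivalent:
\begin{enumerate}
\item $A$ is realizable in $\T$.
\item $0 \in \cub{f_1,\dots,f_m}$.
\end{enumerate}
\end{thm}

\begin{rem} \label{rem:small}
In any defining system we may take $V_0 = U_1 = C_0$, $V_1 = C_1$,
$g_1 = f_1$ and $h_2 = f_2$. For $m=3$, condition (2) is thus Neeman's
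condition $f_1f_2f_3 = 0$.

For $m = 4$, the morphism $i_2: U_2 \to C_1$ is a fibre of $f_1$. As $h_3$
runs through the lifts of $f_3$, the composite $t = g_2h_3$ runs through
all $t: C_3 \to U_2$ with $i_2t = f_2f_3$. Condition (2) asks for such a
$t$ with $tf_4 = 0$. By the iterated fibre description of Toda
brackets~\cite[Proposition~3.3]{CF}, this means that
$0 \in \langle f_1, f_2f_3, f_4 \rangle$. So we recover
\cite[Theorem~2]{S}, without a functor $\Db\A \to \T$.
\end{rem}

We shall see that the steps of a defining system correspond to realizations
of the successive truncations $A^{[0,j]}$. Call an object \emph{bounded} if
it lies in $\D^{\ge -N} \cap \D^{\le N}$ for some $N$. Say that a triangle
$\Delta: W \to V \to U \to W[1]$ has \emph{level $j$} if its objects are
bounded, $V \in \D^{\le j}$ and $U \in \D^{\le j-1}$. Then
$W \in \D^{\le j}$ as well. Write $B_j(\Delta)$ for the homology sequence
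of such a triangle, numbered so that $H^j(V)$ has degree $j+1$. It is zero
in higher degrees.

A \emph{$j$-realization} is a pair $(\Delta,p)$, where $\Delta$ has level
$j$ and $p: V \to C_j$ is a morphism, for which there is an isomorphism
$B_j(\Delta) \to A^{[0,j]}$ with component $H^j(p): H^j(V) \to K^j$ in
degree $j+1$.

\begin{lem} \label{lem:step}
Let $1 \le j \le m$. Consider a homotopy cartesian square~\eqref{eq:square}
with $C = C_j$, and the associated triangles $\Delta$ and $\Delta'$. Then
$(\Delta',p')$ is a $j$-realization if and only if there is a morphism
$p: V \to C_{j-1}$ such that $ph = f_j$ and $(\Delta,p)$ is a
$(j-1)$-realization.
\end{lem}

\begin{proof}
Consider the triangle $U[-1] \to V' \to C_j \to U$
from~\eqref{eq:triangles}. If $\Delta$ has level $j-1$, then $U[-1]$ and
$W$ lie in $\D^{\le j-1}$, so $\Delta'$ has level $j$ and $H^j(p')$ is
invertible. Conversely, if $\Delta'$ has level $j$ and $H^j(p')$ is
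invertible, then $U[-1] \cong \tau_{\le j-1}V'$ and $W \in \D^{\le j-1}$,
so $\Delta$ has level $j-1$. Both sides of the asserted equivalence
therefore imply all of these conditions, and we assume them from now on.

Diagram~\eqref{eq:ladder} induces maps from the terms of $B_{j-1}(\Delta)$
to those of $B_j(\Delta')$, commuting with the differentials up to sign.
The homology of $C_j$ is concentrated in degree $j$. So
by~\eqref{eq:triangles} these maps are invertible in degrees $\le j-1$, and
in degree $j$ we have an exact sequence
\begin{equation} \label{eq:ext}
0 \to H^{j-1}(V) \longrightarrow H^j(W')
\xrightarrow{H^j(p'i')} K^j \to 0.
\end{equation}
Thus, up to signs, $B_j(\Delta')$ is the splice of $B_{j-1}(\Delta)$
and~\eqref{eq:ext}, its last term being identified with $K^j$ by $H^j(p')$.

Let $\tau: V \to H^{j-1}(V)[1-j]$ be the truncation morphism. The pair
$(1_{C_j},\tau)$ extends to a morphism from a triangle on $h$ to a triangle
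on $\tau h$. Taking homology, we see that~\eqref{eq:ext} is classified by
$\pm(\tau h)[j]$.

It follows that $(\Delta',p')$ is a $j$-realization if and only if there is
an isomorphism $B_{j-1}(\Delta) \to A^{[0,j-1]}$ whose last component
$\phi: H^{j-1}(V) \to K^{j-1}$ satisfies
$\phi[1-j] \circ \tau h = \pm f_j$. We may take the sign to be $+$, since
the isomorphism can be replaced by its negative. Finally,
$\phi \mapsto p = \phi[1-j]\circ\tau$ is a bijection from
$\Hom(H^{j-1}(V),K^{j-1})$ to $\Hom(V,C_{j-1})$, with inverse $H^{j-1}$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(2) \implies (1)$. Take a defining system for $(f_1,\dots,f_m)$. Let
$\Delta_j$ be the triangle $U_{j+1} \to V_j \to U_j \to U_{j+1}[1]$, where
for $j = m$ we complete $g_m$ in any way. Clearly $(\Delta_0,p_0)$ is a
$0$-realization. By Lemma~\ref{lem:step} and induction, $(\Delta_j,p_j)$ is
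a $j$-realization for every $j$. Since $A^{[0,m]} \cong A$, the triangle
$\Delta_m$ realizes $A$.

\smallskip

$(1) \implies (2)$. Let $A$ be realized by a triangle on $x: X \to Y$. We
first make the objects bounded. For large $N$, the morphisms
$\tau_{\le N}X \to X$ and $\tau_{\le N}Y \to Y$ induce isomorphisms on all
$H^i$. They extend to a morphism from a triangle on $\tau_{\le N}x$ to the
given one, and by the five lemma this induces an isomorphism of homology
sequences. The same argument applies to $\tau_{\ge -N}$. So we may assume
that $X$ and $Y$ are bounded, and then the third object is bounded too.

Rotate the triangle so that $A^{m+1}$ is $H^m$ of the middle object. The
result has level $m$, and its identification with $A^{[0,m]}$ yields an
$m$-realization $(\Delta_m,p_m)$.

Suppose that we have a $j$-realization $(\Delta_j,p_j)$ with $j \ge 1$, and
let $g_j: V_j \to U_j$ be the second morphism of $\Delta_j$. Complete $g_j$
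and $p_j$ to a homotopy cartesian square, with new morphisms
$i_j: U_j \to V_{j-1}$ and $h_j: C_j \to V_{j-1}$. Let $\Delta_{j-1}$ be a
triangle on $i_j$. Lemma~\ref{lem:step} provides $p_{j-1}$ such that
$p_{j-1}h_j = f_j$ and $(\Delta_{j-1},p_{j-1})$ is a $(j-1)$-realization.

We arrive at a $0$-realization. Here $U_0$ has no homology and $p_0$
induces isomorphisms on homology. As the objects are bounded, $U_0 = 0$ and
$p_0$ is invertible. We have constructed a defining system.
\end{proof}

% -----------------------------------------------------------------------------
\section{The main results for derived categories}

From now on $\A$ is any abelian category, and realizable means realizable
in $\Der\A$. This is the same as being the homology sequence of a short
exact sequence of complexes. A triangle realizing a finite sequence has
bounded homology, so it can be taken in $\Db\A$.

Let $\C$ be the abelian category of complexes over $\A$, and write
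$B\sh{t}$ for the $t$-fold shift of $B \in \C$. For $P \in \A$, let
$D^j(P)$ be the complex $P \xrightarrow{1} P$ in degrees $j$ and $j+1$.
Then $\Hom_\C(D^j(P),B) = \Hom(P,B^j)$. A complex is \emph{split exact} if
it is isomorphic to one of the form $\bigoplus_j D^j(P_j)$.

Let $\modA$ be the category of finitely presented contravariant functors
from $\A$ to abelian groups. We use the following results of
Auslander~\cite{A}. The category $\modA$ is abelian, the representable
functors are projective, and every object has a resolution of length at
most two by representable functors. Moreover, there is an exact functor
$w: \modA \to \A$ with $w(\Hom(-,P)) \cong P$ naturally in $P$.

\begin{thm} \label{thm:derived}
For an exact complex $A$ over $\A$, finite or not, the following are
equivalent:
\begin{enumerate}
\item $A$ is realizable.
\item There is an exact sequence $0 \to S_2 \to S_1 \to S_0 \to A \to 0$ in
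$\C$ with $S_0,S_1,S_2$ split exact.
\item $A \cong w(\tilde A)$ for some exact complex $\tilde A$ over $\modA$.
\end{enumerate}
\end{thm}

\begin{rem} \label{rem:trunc}
By (3), every truncation of a realizable complex is realizable.

Condition (2) explains Neeman's obstruction. Passing to the images of the
differentials gives a three-term resolution $P_j$ of each $K^j$, and the
extension classes are represented by chain maps $P_j \to P_{j-1}[1]$. Three
consecutive ones compose to zero for degree reasons.
\end{rem}

For the proof, let $\K$ be the homotopy category of complexes over the
category of morphisms of $\A$. It is triangulated, and its objects are the
chain maps $x: X \to Y$. Let $\HH(x) \in \C$ be the homology sequence of
$X \to Y \to \Cone x \to X[1]$. The realizable complexes are, up to
isomorphism, the $\HH(x)$. The functors sending $x$ to $X$, $Y$ and
$\Cone x$ preserve homotopies and termwise split short exact sequences.
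Therefore $\HH: \K \to \C$ is a homological functor. There is a natural
isomorphism $\HH(x[1]) \cong \HH(x)\sh3$.

\begin{lem} \label{lem:phi}
There is an additive functor $\Phi$ from the category of split exact
complexes to $\K$ such that $\HH\Phi(S) \cong S$ naturally in $S$.
\end{lem}

\begin{proof}
For $P \in \A$, define objects of $\K$ by
\begin{align*}
\Phi^{3i}(P) &= \big(P[-i] \xrightarrow{1} P[-i]\big), \\
\Phi^{3i+1}(P) &= \big(0 \to P[-i]\big), \\
\Phi^{3i+2}(P) &= \big(P[-i-1] \hookrightarrow D^i(P)\big).
\end{align*}
Then $\HH(\Phi^j(P)) \cong D^j(P)$. In the three respective cases, a chain
map from $\Phi^j(P)$ to $x: X \to Y$ is the same as a cocycle of degree $i$
in $\Hom(P,X)$, $\Hom(P,Y)$ or $\Hom(P,\Cone x)$. The null-homotopic maps
correspond to the coboundaries. So
$\Hom_\K(\Phi^j(P),x) = \HH^j(\Hom(P,x))$, and under this identification
$$
\HH: \Hom_\K(\Phi^j(P),x) \longrightarrow \Hom_\C(D^j(P),\HH(x))
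$$
is, up to sign, the canonical map
$\HH^j(\Hom(P,x)) \to \Hom(P,\HH^j(x))$. This map is bijective whenever
$X$, $Y$ and $\Cone x$ are homotopy equivalent to complexes with zero
differential.

For $S = \bigoplus_j D^j(P_j)$ put $\Phi(S) = \bigoplus_j \Phi^j(P_j)$. The
sum is finite in each degree, it is a coproduct in $\K$, and
$\HH\Phi(S) \cong S$. The object $x = \Phi(S)$ has the property at the end
of the last paragraph. Hence
$\HH: \Hom_\K(\Phi(S'),\Phi(S)) \to \Hom_\C(S',S)$ is bijective for all
split exact $S$ and $S'$. We define $\Phi$ on morphisms by its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
$(1) \implies (3)$. Let $A \cong \HH(x)$. Applying the Yoneda embedding
termwise to $x$ gives a chain map $\tilde x$ of complexes over $\modA$. Its
homology sequence $\tilde A = \HH(\tilde x)$ is exact. Since $w$ is exact,
$w(\tilde A) \cong \HH(w\tilde x) \cong A$.

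\smallskip

$(3) \implies (2)$. Choose a projective resolution $P_j$, of length at most
two, of the image of $\tilde A^j \to \tilde A^{j+1}$. The horseshoe lemma
gives a resolution $Q_j$ of $\tilde A^j$ and a termwise split exact
sequence $0 \to P_{j-1} \to Q_j \to P_j \to 0$. With the maps
$Q_j \to P_j \to Q_{j+1}$, the $Q_j$ form a resolution of $\tilde A$ of
length at most two by split exact complexes. Now apply $w$.

\smallskip

$(2) \implies (1)$. Form a triangle
$\Phi(S_2) \to \Phi(S_1) \to c \to \Phi(S_2)[1]$ in $\K$. Since
$S_2 \to S_1$ and its shifts are monomorphisms, $\HH(c) \cong S_1/S_2$. The
composite $\Phi(S_2) \to \Phi(S_1) \to \Phi(S_0)$ is zero, so
$\Phi(S_1) \to \Phi(S_0)$ factors through a morphism $c \to \Phi(S_0)$. Its
image under $\HH$ is the monomorphism $S_1/S_2 \to S_0$. If $x$ is its cone
in $\K$, then $\HH(x) \cong \Coker(S_1 \to S_0) \cong A$.
\end{proof}

We turn to the obstruction class. For $B \in \C$, put
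$I(B) = \bigoplus_j D^j(B^j)$. The canonical epimorphism $I(B) \to B$ is
split in each degree and has kernel $B\sh{-1}$. With $I_t = I(A\sh{-t})$,
we obtain an exact sequence
\begin{equation} \label{eq:theta}
0 \to A\sh{-3} \longrightarrow I_2 \xrightarrow{\ \chi\ } I_1
\xrightarrow{\ \psi\ } I_0 \longrightarrow A \to 0.
\end{equation}
Let $\theta(A) \in \Ext^3_\C(A,A\sh{-3})$ be its Yoneda class. The first
part of the next theorem, and the strategy of its proof, are analogous to
the theorem of Benson, Krause and Schwede on realizing modules over Tate
cohomology~\cite{BKS}.

\begin{thm} \label{thm:class}
For an exact complex $A$ over $\A$, the following are equivalent:
\begin{enumerate}
\item $\theta(A) = 0$.
\item $A$ is a direct summand of a realizable complex.
\end{enumerate}
If $A$ has length at most seven, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $A$ is realizable.
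\end{enumerate}
\end{thm}

The bound seven comes from the following lemma, which removes a piece of
length four from one end of a realizable complex.

\begin{lem} \label{lem:cut}
Let $E$ be realizable with $E^j = 0$ for $j<0$, and let $B \subseteq E$ be
an exact subcomplex with $B^j = 0$ for $j>3$. Then $E/B$ is realizable.
\end{lem}

\begin{proof}
Let $\Delta: X \to Y \to Z \to X[1]$ realize $E$. The objects $Y$ and $Z$
have no homology in negative degrees. So the inclusions
$B^1 \subseteq H^0(Y)$ and $B^2 \subseteq H^0(Z)$ give a commutative square
$$
\begin{CD}
B^1 @>>> B^2 \\
@VVV @VVV \\
Y @>>> Z.
\end{CD}
$$
By~\cite[Proposition~1.1.11]{BBD}, it extends to a $3 \times 3$ diagram
whose rows and columns are triangles, with $\Delta$ (rotated) as the middle
row. The homology sequence of the first row is $B$. The induced map
$B \to E$ is the inclusion in degrees $1$ and $2$. It is then the inclusion
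in degrees $0$ and $3$ too, since $E^0 \to E^1$ is a monomorphism and
$B^2 \to B^3$ is an epimorphism. So the long exact sequences of the columns
break into short ones, and the homology sequence of the third row is $E/B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $I_\bullet$ for $I_2 \to I_1 \to I_0$, in degrees $-2,-1,0$. We first
observe that $\theta(A) = 0$ if and only if:
\begin{itemize}
\item[$(*)$] there are an exact sequence
$0 \to T_2 \to T_1 \to T_0 \to A \to 0$ in $\C$ and a chain map
$T_\bullet \to I_\bullet$ inducing the identity of $A$.
\end{itemize}
Indeed, $\theta(A) = 0$ if and only if $I_\bullet \to A$ has a section in
$\Db\C$. A section is represented by a roof
$A \leftarrow T_\bullet \to I_\bullet$ whose left leg is a
quasi-isomorphism, and $T_\bullet$ may be replaced by its canonical
truncation to degrees $-2,-1,0$.

\smallskip

$(2) \implies (1)$. The sequence~\eqref{eq:theta} is additive in $A$, so we
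may assume that $A$ is realizable. Take for $T_\bullet$ the resolution from
Theorem~\ref{thm:derived}(2). Morphisms from a split exact complex lift
along degreewise split epimorphisms. The usual comparison of resolutions
thus gives a chain map $T_\bullet \to I_\bullet$ as in $(*)$.

\smallskip

$(1) \implies (2)$. Assume $(*)$. Put $S_0 = I(T_0)$ and
$S_1 = I(T_1 \times_{T_0} S_0)$. The evident morphism $\phi: S_1 \to S_0$
has cokernel $A$. Let $N$ be its kernel. The composites
$u_t: S_t \to T_t \to I_t$ satisfy $\psi u_1 = u_0\phi$ and induce the
identity on the cokernels. The restriction of $u_1$ to $N$ factors through
$T_2$, hence through $\chi: I_2 \to I_1$.

Let $c$ and $c'$ be cones of $\Phi(\phi)$ and $\Phi(\psi)$. Extend
$(\Phi(u_1),\Phi(u_0))$ to a morphism of triangles and apply $\HH$. We get
a commutative diagram with exact rows
$$
\begin{CD}
0 @>>> A @>>> \HH(c) @>>> N\sh3 @>>> 0 \\
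@. @| @VVV @VV{u_1\sh3}V \\
0 @>>> A @>>> \HH(c') @>>> (\Ker\psi)\sh3 @>>> 0.
\end{CD}
$$
Since $\Phi(\psi)\Phi(\chi) = 0$, the morphism $\Phi(\chi)[1]$ factors
through $c' \to \Phi(I_1)[1]$. So $\chi\sh3$ lifts to $\HH(c')$, and hence
so does the right vertical map. The upper row is the pullback of the lower
one, so it splits. Thus $A$ is a direct summand of $\HH(c)$.

\smallskip

$(2) \implies (3)$, for $A$ concentrated in degrees $0,\dots,6$. Let
$A \oplus B$ be realizable. By Remark~\ref{rem:trunc}, we may replace $B$
by $B^{[0,5]}$, which is concentrated in the same degrees. Apply
Lemma~\ref{lem:cut} to the subcomplex $B^{[0,2]}$ of $A \oplus B$. It shows
that $A \oplus B'$ is realizable, where $B' = B/B^{[0,2]}$ is exact and
concentrated in degrees $3,\dots,6$. Now apply the lemma in
$\A^{\mathrm{op}}$, with degree $j$ renumbered as $6-j$. It shows that the
kernel $A$ of $A \oplus B' \to B'$ is realizable.

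The implication $(3) \implies (2)$ is trivial.
\end{proof}

% -----------------------------------------------------------------------------
\section{Examples}

We show that the bound in Theorem~\ref{thm:class} is sharp, and that
realizability cannot be tested on truncations of bounded length. All the
examples come from one construction. It turns the problem of building a
filtered module with prescribed two-step subquotients into an instance of
the Question.

Fix a ring $\Gamma$ and $s \ge 1$. Let $\A$ be the category of complexes
$N_s \to \cdots \to N_0$ of $\Gamma$-modules, and call $N_i$ the $i$-th
\emph{row}. This is the module category of a ring $\Lambda$ which is free
of finite rank over $\Gamma$. For a $\Gamma$-module $M$, let $M\{i\}$ be
$M$ placed in row $i$, and let $M\{i+1,i\}$ be $M \xrightarrow{1} M$ in
rows $i+1$ and $i$.

Suppose we are given $\Gamma$-modules $M_t$, zero unless $0 \le t \le 2s$,
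and extensions $0 \to M_{t-1} \to E_t \to M_t \to 0$. In particular
$E_0 = M_0$ and $E_{2s+1} = M_{2s}$. We define an exact sequence $A$ of
length $3s+2$ in $\A$ by
\begin{gather*}
A^{3i} = E_{2i}\{i\}, \qquad A^{3i+1} = E_{2i+1}\{i\}
\qquad (0 \le i \le s), \\
A^{3i+2} = M_{2i+1}\{i+1,i\} \qquad (0 \le i < s),
\end{gather*}
where the $i$-th row of $A$ is the splice
$$
0 \to M_{2i-1} \longrightarrow E_{2i} \longrightarrow E_{2i+1}
\longrightarrow M_{2i+1} \to 0.
$$

\begin{prop} \label{prop:stair}
\begin{enumerate}
\item Suppose there are modules
$0 = F_{-1} \subseteq F_0 \subseteq \cdots \subseteq F_{2s}$ and
isomorphisms $F_t/F_{t-1} \cong M_t$ under which $F_t/F_{t-2}$ is the
extension $E_t$ for $1 \le t \le 2s$. Then $A$ is realizable.
\item Suppose $A$ is realizable. Then some $\Gamma$-module has both a
filtration with factors $E_0,E_2,\dots,E_{2s}$ and a filtration with
factors $E_1,E_3,\dots,E_{2s+1}$.
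\end{enumerate}
\end{prop}

\begin{proof}
$(1)$. For homomorphisms $G_0 \to \cdots \to G_s$, let $\St(G_0,\dots,G_s)$
be the complex
$$
G_0\{1,0\} \longrightarrow G_1\{2,1\} \longrightarrow \cdots
\longrightarrow G_{s-1}\{s,s-1\} \longrightarrow G_s\{s\}
$$
over $\A$, in degrees $0,\dots,s$, whose $i$-th row is $G_{i-1} \to G_i$
(with $G_{-1} = 0$). Put $F_{2s+1} = F_{2s}$. There is a short exact
sequence of complexes
\begin{multline*}
0 \to \St(F_0,F_2,\dots,F_{2s}) \to \St(F_1,F_3,\dots,F_{2s+1}) \\
\to \St(M_1,M_3,\dots,M_{2s+1}) \to 0,
\end{multline*}
in which the last complex has zero differential. The three complexes have
$i$-th homology $A^{3i}$, $A^{3i+1}$ and $A^{3i+2}$, respectively. By the
snake lemma, the $i$-th row of the homology sequence is
$$
0 \to M_{2i-1} \to F_{2i}/F_{2i-2} \to F_{2i+1}/F_{2i-1}
\to M_{2i+1} \to 0
$$
with the natural maps, where $F_{-2} = 0$. So the homology sequence is
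isomorphic to $A$.

$(2)$. A complex over $\A$ is a double complex with finitely many rows.
Totalization gives an exact functor
$\Tot: \Der\A \to \Der{\operatorname{Mod}\Gamma}$, which sends $M\{i\}$ to
$M[i]$ and $M\{i+1,i\}$ to zero. Let $X \to Y \to Z \to X[1]$ realize $A$.
The object $X$ is an iterated extension of the objects $E_{2i}\{i\}[-i]$.
Hence $\Tot X$ is a module with a filtration whose factors are the
$E_{2i}$. Likewise $\Tot Y$ is a module filtered by the $E_{2i+1}$, and
$\Tot Z = 0$. Therefore $\Tot X \cong \Tot Y$.
\end{proof}

Below, $\Gamma$ is given by a quiver with relations over a commutative ring
$k$, and paths are composed like maps. The quiver has vertices labelled by
integers and arrows $\xi_t: t \to t-1$. Unless stated otherwise, $M_t$ is
the representation with $k$ at the vertex $t$ and zero elsewhere. The
extension $E_t$ is obtained from $M_{t-1} \oplus M_t$ by letting $\xi_t$
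act as the identity of $k$.

The next result is in the spirit of the dependence of higher Massey
products on the ground field; see~\cite{Mi}.

\begin{thm} \label{thm:poly}
Given a finite system of polynomial equations over a commutative ring $k$,
one can construct a module-finite $k$-algebra $\Lambda$ and an exact
sequence $A$ of eight $\Lambda$-modules, free of finite rank over $k$, with
the following property. For every commutative $k$-algebra $k'$, the
sequence $A \otimes_k k'$ of $\Lambda \otimes_k k'$-modules is realizable
if and only if the system has a solution in $k'$.
\end{thm}

\begin{proof}
After introducing new unknowns for monomials, we may assume that the
equations are $\sum_{p,q=0}^r c^\ell_{pq} z_pz_q = 0$, with $z_0 = 1$.
These are solvable in $k'$ if and only if the equations
\begin{equation} \label{eq:bilinear}
a_0b_0 = 1, \qquad a_pb_0 = a_0b_p, \qquad
\sum_{p,q} c^\ell_{pq}\, a_pb_q = 0
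\end{equation}
are. In one direction put $a_p = b_p = z_p$. In the other put
$z_p = a_pb_0$, so that $z_pz_q = a_pb_q$.

Take $s = 2$ and the quiver with vertices $0,\dots,4,*$, arrows
$\xi_1,\dots,\xi_4$, and further arrows $\beta_p: 4 \to *$ and
$\alpha_p: * \to 0$ for $0 \le p \le r$. Define $\Gamma$ by the relations
$$
\alpha_0\beta_0 = \xi_1\xi_2\xi_3\xi_4, \qquad
\alpha_p\beta_0 = \alpha_0\beta_p, \qquad
\sum_{p,q} c^\ell_{pq}\, \alpha_p\beta_q = 0.
$$
As an exception to our convention, let $M_2$ have $k$ at both vertices $2$
and $*$. All relations start at $4$ and end at $0$, so the $E_t$ are
$\Gamma$-modules. Let $A$ be the associated sequence. The construction
commutes with base change, so we may assume that $k' = k$.

A solution of~\eqref{eq:bilinear} gives a $\Gamma$-module with $k$ at every
vertex, on which $\xi_t$, $\alpha_p$, $\beta_p$ act as $1$, $a_p$, $b_p$.
Let $F_t$ be the submodule supported at the vertices of $M_0,\dots,M_t$.
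Then Proposition~\ref{prop:stair}(1) shows that $A$ is realizable.

Conversely, let $A$ be realizable, and let $M$ be a module as in
Proposition~\ref{prop:stair}(2). In each of the two filtrations, every
vertex occurs in exactly one factor. So $M$ is free of rank one at every
vertex. Each $\xi_t$ acts invertibly on $M$, because it does so on the
factor $E_t$. Choose bases in which all the $\xi_t$ act as $1$. The scalars
by which the $\alpha_p$ and $\beta_p$ act then solve~\eqref{eq:bilinear}.
\end{proof}

\begin{expl}
Take $k = \mathbb{R}$ and the equation $z^2+1 = 0$. Then $A$ is not
realizable, but $A \otimes_{\mathbb{R}} \mathbb{C}$ is. Restricting
scalars, we see that $A \oplus A$ is realizable, and so $\theta(A) = 0$.
Thus seven cannot be replaced by eight in Theorem~\ref{thm:class}. More
generally, in length eight realizability is not equivalent to the vanishing
of any family of obstructions which are additive in $A$.

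Take instead $k = \mathbb{Z}$. By the negative solution of Hilbert's tenth
problem~\cite{Ma}, no algorithm decides realizability for exact sequences
of eight finitely generated modules over module-finite
$\mathbb{Z}$-algebras.
\end{expl}

\begin{expl}
Let $k$ be a field, let $s \ge 1$, and define $\Gamma$ by the quiver
$2s \to \cdots \to 1 \to 0$ with the relation $\xi_1\cdots\xi_{2s} = 0$. On
a module as in Proposition~\ref{prop:stair}(2), every arrow would act
invertibly. So $A$ is not realizable. The two maximal proper truncations of
$A$ are obtained by replacing $M_0$, respectively $M_{2s}$, by zero. They
are realizable by Proposition~\ref{prop:stair}(1), applied to the two
uniserial modules of length $2s$. Hence there are arbitrarily long
non-realizable sequences all of whose proper truncations are realizable.
\end{expl}

\begin{expl}
The same happens in length seven, so there the condition $\theta = 0$ is
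strictly stronger than the two Toda bracket conditions provided
by~\cite{S}. The reason is the one for which a fourfold Massey product can
be undefined although both of its threefold subproducts contain
zero~\cite{I}.

Let $k$ be a field and $s = 3$. Define $\Gamma$ by the quiver
$5 \to \cdots \to 1$ with an extra arrow $\eta: 4 \to 2$, and the relations
$$
\xi_2\eta = 0, \qquad (\eta - \xi_3\xi_4)\xi_5 = 0.
$$
Put $M_0 = M_6 = 0$ and consider the sequence $A^{[2,7]}$ of length seven:
$$
0 \to M_1\{1\} \to E_2\{1\} \to E_3\{1\} \to M_3\{2,1\}
\to E_4\{2\} \to E_5\{2\} \to M_5\{2\} \to 0.
$$
Its truncation $A^{[2,6]}$ is unchanged if $M_5$ is replaced by zero. It is
therefore realizable, by Remark~\ref{rem:trunc} and
Proposition~\ref{prop:stair}(1), applied to the module with $k$ at the
vertices $1,\dots,4$ and $\xi_t = 1$, $\eta = 0$. Likewise $A^{[3,7]}$ is
realizable, using the vertices $2,\dots,5$ and $\xi_t = \eta = 1$.

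Suppose that $X \to Y \to Z \to X[1]$ realizes $A^{[2,7]}$. As in the proof
of Proposition~\ref{prop:stair}(2), $M = \Tot X$ is a module with factors
$E_2,E_4$, and $M' = \Tot Y$ is a module with factors $E_3,E_5$. The
homology of $\Tot Z$ is supported at the vertices $1$ and $5$. So
$M \to M'$ is bijective at the vertices $2,3,4$, where both modules are
one-dimensional. On $M$ the arrows $\xi_2$ and $\xi_4$ are invertible, and
the first relation gives $\eta = 0$. On $M'$ the arrows $\xi_3$ and $\xi_5$
are invertible, and the second relation gives $\eta = \xi_3\xi_4 \ne 0$.
This is a contradiction.
\end{expl}

% =============================================================================
\begin{thebibliography}{99}

\bibitem{A}
M.~Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra
(La Jolla, 1965), Springer, New York, 1966, 189--231.

\bibitem{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
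Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{BKS}
D.~Benson, H.~Krause and S.~Schwede, \emph{Realizability of modules over
Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem{CF}
J.~D. Christensen and M.~Frankland, \emph{Higher Toda brackets and the
Adams spectral sequence in triangulated categories}, Algebr. Geom. Topol.
\textbf{17} (2017), 2687--2735.

\bibitem{I}
D.~C. Isaksen, \emph{When is a fourfold Massey product defined?}, Proc.
Amer. Math. Soc. \textbf{143} (2015), 2235--2239.

\bibitem{IKM}
O.~Iyama, K.~Kato and J.~Miyachi, \emph{Derived categories of
$N$-complexes}, arXiv:1309.6039.

\bibitem{Ma}
Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge,
MA, 1993.

\bibitem{Mi}
A.~Milivojevi\'c, \emph{On the behavior of Massey products under field
extension}, arXiv:2304.10296.

\bibitem{N}
A.~Neeman, \emph{Long exact sequences coming from triangles}; results
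quoted as reported in~\cite[\S1]{S}.

\bibitem{N2}
A.~Neeman, \emph{Triangulated categories}, Annals of Mathematics Studies
\textbf{148}, Princeton University Press, 2001.

\bibitem{S}
J.~\v S\v tov\'\i\v cek, \emph{A characterization of long exact sequences
coming from the snake lemma}, arXiv:0906.1286.

\end{thebibliography}

\end{document}
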